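\documentclass[reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz}
\usepackage{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\aaa}{\mathbf{a}}
\newcommand{\ap}{\mathbf{a}^{+}}
\newcommand{\am}{\mathbf{a}^{-}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\pr}[2]{\langle #1, #2\rangle}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[The ZF algebra, one vertex at a time]
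{The Zamolodchikov--Faddeev algebra of the multispecies ASEP,\\ one vertex at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The stationary probabilities of the multispecies asymmetric simple exclusion process on a ring
are traces of products of quantum oscillator valued operators.
Kuniba--Okado--Scrimshaw (2025) realized these operators as corner transfer matrices of a five
vertex model and deduced their Zamolodchikov--Faddeev algebra from a Yang--Baxter equation.
We give a short elementary proof of this theorem.
The algebra relation says that two polynomials are symmetric, and four one-line identities
show that this property survives the addition of a single vertex.
No Yang--Baxter equation or $RLL=LLR$ relation is used.
We also include compact derivations of the multiline queue formula and of stationarity.
\end{abstract}

\maketitle

\section{Introduction}

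In the asymmetric simple exclusion process (ASEP)~\cite{MGP,Sp}, particles perform biased
random walks on a lattice and never share a site.
We are concerned with the version with $n$ species on a ring of $L$ sites, in which two
neighbors are interchanged at rate $1$ or $t$ according to their order.
For $n\ge 2$ its stationary state is in general not uniform, and it is closely tied to
Macdonald polynomials and to solvable lattice models~\cite{ANP,CDW,CMW}.

This state has a combinatorial description by multiline queues (MLQs)~\cite{CMW,FM,Martin}
and an algebraic one by the matrix product $\tr(X_{\sigma_1}\cdots X_{\sigma_L})$ of
Prolhac, Evans and Mallick~\cite{PEM}.
Cantini, de Gier and Wheeler~\cite{CDW} showed that the operators have spectral parameter
dependent versions $X_0(z),\ldots,X_n(z)$ obeying the Zamolodchikov--Faddeev (ZF) algebra,
from which stationarity follows.
Kuniba, Okado and Scrimshaw~\cite{KOS} identified $X_\alpha(z)$ with a corner transfer
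matrix (CTM) of their \emph{strange five vertex model}, matched the trace with MLQs, and gave
another proof of the ZF algebra relation.
The same operators have since been used for the $t$-PushTASEP~\cite{AK}.

Both~\cite{CDW} and~\cite{KOS} reach the ZF algebra through an $RLL=LLR$ relation of
arbitrary rank, which is then converted into a rank-reducing $RTT=TTR$ relation.
The purpose of this paper is to prove the theorem of~\cite[Sec.~5.3]{KOS}
(Theorem~\ref{th:zf} below) without either of them.
The argument has three steps.
\begin{itemize}
\item Adding one vertex to a CTM is a linear substitution with five terms, one for each
vertex weight (Lemma~\ref{le:rec}).
\item For $\alpha<\beta$, put $f=X_\alpha(x)X_\beta(y)$ and $g=X_\beta(x)X_\alpha(y)$.
The ZF relations between $X_\alpha$ and $X_\beta$ say that $f+g$ and $txf+yg$ are symmetric
in $x,y$. This condition is visibly preserved by the map $\rho\colon(f,g)\mapsto(yg,txf)$
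(Lemmas~\ref{le:sym} and~\ref{le:rho}).
\item The oscillator relations produce exactly the map $\rho$, so the substitution
preserves the ZF algebra (Proposition~\ref{pr:one}).
\end{itemize}

Two of the ideas have precedents.
The two symmetric combinations were used by Corteel, Mandelshtam and
Williams~\cite[Sec.~3]{CMW} for generating functions of MLQs.
Oscillators are adjoined one at a time in the proof of the $RLL=LLR$ relation
in~\cite[Thm.~1]{CDW}, and in the method of monochrome vertices (see~\cite{BN}).
Our contribution is to apply the one-oscillator step to the ZF relation itself, where the map
$\rho$ reduces it to four lines.

The paper is arranged as follows.
Section~\ref{sec:model} defines the process and the CTMs and derives the recursion.
Section~\ref{sec:zf} proves the ZF algebra relation.
Section~\ref{sec:mlq}, which is not needed for that proof, recovers the other two theorems
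of~\cite{KOS} and the stationary state, by condensed versions of known arguments.
Section~\ref{sec:cr} contains two closing remarks.
No proof below relies on an external result.

\section{Multispecies ASEP and the five vertex model}\label{sec:model}

We follow the conventions of~\cite{KOS}. For a statement $P$, let $\theta(P)$ be $1$ if $P$
holds and $0$ otherwise.

\subsection{The $n$-ASEP and the ZF algebra}

A configuration is a word $\sigma=(\sigma_1,\ldots,\sigma_L)\in\{0,\ldots,n\}^L$ with indices
in $\Z_L$. A neighboring pair $(\alpha,\beta)$ turns into $(\beta,\alpha)$ at rate
$t^{\theta(\alpha<\beta)}$.
Thus a function $\mathbb{P}$ on configurations is \emph{stationary} if, for all $\sigma$,
\begin{equation}\label{eq:stat}
\sum_{p\in\Z_L}\Bigl(t^{\theta(\sigma_p>\sigma_{p+1})}\,\mathbb{P}(\sigma^p)
-t^{\theta(\sigma_p<\sigma_{p+1})}\,\mathbb{P}(\sigma)\Bigr)=0,
\end{equation}
where $\sigma^p$ is $\sigma$ with $\sigma_p$ and $\sigma_{p+1}$ interchanged.

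The associated \emph{ZF algebra} is defined by the relations
\begin{equation}\label{eq:zfR}
X_\alpha(y)X_\beta(x)=\sum_{\gamma,\delta=0}^n
R(y/x)^{\beta,\alpha}_{\gamma,\delta}\,X_\gamma(x)X_\delta(y)
\qquad(0\le\alpha,\beta\le n),
\end{equation}
where the non-zero elements of $R(z)$ are, for $\alpha\ne\beta$,
\[
R(z)^{\alpha,\alpha}_{\alpha,\alpha}=1,\qquad
R(z)^{\alpha,\beta}_{\alpha,\beta}=\frac{(1-z)t^{\theta(\alpha<\beta)}}{1-tz},\qquad
R(z)^{\beta,\alpha}_{\alpha,\beta}=\frac{(1-t)z^{\theta(\alpha>\beta)}}{1-tz}.
\]
With the denominator cleared, \eqref{eq:zfR} becomes
\begin{equation}\label{eq:zf}
\begin{split}
&(x-ty)\bigl(X_\alpha(y)X_\beta(x)-X_\alpha(x)X_\beta(y)\bigr)\\
&\qquad=(x-y)\bigl(t^{\theta(\alpha>\beta)}X_\beta(x)X_\alpha(y)
-t^{\theta(\alpha<\beta)}X_\alpha(x)X_\beta(y)\bigr).
\end{split}
\end{equation}
The variables $x,y,z$ are central, and polynomials in them have coefficients in a
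$\Z[t]$-algebra that need not be commutative.
A finite sequence $(X_0,X_1,\ldots)$ of polynomials in $z$ satisfying~\eqref{eq:zf} for all
$\alpha,\beta$ will be called a \emph{ZF sequence}.

\subsection{Corner transfer matrices}

The $t$-oscillator algebra has generators $\ap,\am,\kk$ and relations
\begin{equation}\label{eq:osc}
\kk\,\ap=t\,\ap\kk,\qquad \am\kk=t\,\kk\,\am,\qquad
\ap\am=1-\kk,\qquad \am\ap=1-t\kk.
\end{equation}
A vertex whose left, right, bottom and top edges carry $i,a,j,b\in\{0,1\}$ has the weight
$S^{ab}_{ij}$ given by
\begin{equation}\label{eq:5v}
\newcommand{\vtx}[4]{%
\begin{tikzpicture}[scale=.35,>=latex]
\draw[->] (-1,0) node[left]{$#1$} -- (1,0) node[right]{$#2$};
\draw[->] (0,-1) node[below]{$#3$} -- (0,1) node[above]{$#4$};
\end{tikzpicture}}
\begin{array}{cccccc}
\vtx{i}{a}{j}{b} & \vtx{0}{0}{0}{0} & \vtx{1}{0}{0}{0} & \vtx{0}{0}{1}{1}
& \vtx{0}{1}{1}{0} & \vtx{1}{1}{1}{0}\\
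S^{ab}_{ij} & 1 & \ap & \kk & \am & 1
\end{array}
\end{equation}
and by $0$ in all other cases. All five vertices obey the conservation law $a+b=j$.

\begin{definition}[The CTM~{\cite[Sec.~4.4]{KOS}}]\label{def:X}
Draw $n$ lines as in Figure~\ref{fig:ctm}: line $s$ rises along the $s$th column from the right
and turns right into the $s$th row from the top.
For $s<c$, the horizontal part of line $c$ meets the vertical part of line $s$ in a vertex
$(c,s)$. Each vertex has its own copy of the $t$-oscillator algebra, and different copies commute.
For $0\le\alpha\le n$, set
\[
X_\alpha(z)=\sum z^{\#\{\text{bottom ends carrying }1\}}\prod_{\text{vertices}}S^{ab}_{ij},
\]
summed over the $\{0,1\}$-labelings of the edges in which the right end of each line $s$
carries $\delta_{\alpha s}$.
In particular $X_0=1$ for $n=0$, and $(X_0,X_1)=(1,z)$ for $n=1$.
\end{definition}

\begin{figure}[ht]
\begin{tikzpicture}[scale=.7,>=latex]
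\foreach \s in {1,2,3,4}
  \draw[->,rounded corners] (-\s,0.3) -- (-\s,5-\s) -- (0,5-\s)
  node[right] {$\delta_{\alpha\s}$};
\foreach \r in {1,2,3}
  \fill (-1,4-\r) circle (.08) node[above right] {\scriptsize $\r$};
\end{tikzpicture}
\caption{The CTM for $n=4$, with the vertices on line $1$ numbered from the top.}
\label{fig:ctm}
\end{figure}

\subsection{Recursion relation}

Let $n\ge1$. Lines $2,\ldots,n$ form a CTM of size $n-1$, whose operators we denote by
$Y_0(z),\ldots,Y_{n-1}(z)$.
Write $\ap_r,\am_r,\kk_r$ for the oscillators at the $r$th vertex from the top on line $1$.

\begin{lemma}[Vertex-by-vertex recursion]\label{le:rec}
Set $Z^{(0)}_0=Z^{(0)}_1=Y_0$ and, for $r=1,\ldots,n-1$,
\begin{equation}\label{eq:rec}
Z^{(r)}_0=Z^{(r-1)}_0+\ap_rY_r,\qquad
Z^{(r)}_\alpha=\kk_rZ^{(r-1)}_\alpha\ \ (1\le\alpha\le r),\qquad
Z^{(r)}_{r+1}=\am_rZ^{(r-1)}_0+Y_r.
\end{equation}
Then $(X_0,X_1,\ldots,X_n)=(Z^{(n-1)}_0,zZ^{(n-1)}_1,\ldots,zZ^{(n-1)}_n)$.
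\end{lemma}

\begin{proof}
The case $n=1$ is clear, so let $n\ge2$.
By the conservation law along line $2$, the left edges of the vertices on line $1$ add up to
the bottom end of line $2$.
Hence they read $(\delta_{\gamma 1},\ldots,\delta_{\gamma,n-1})$ for some $0\le\gamma\le n-1$,
and the part of the diagram to their left contributes $Y_\gamma$.

For $0\le\gamma\le r$ and $0\le\alpha\le r+1$, let $w^{(r)}_{\gamma\alpha}$ be the weight of the
top $r$ vertices on line $1$ when their left edges are $(\delta_{\gamma1},\ldots,\delta_{\gamma r})$
and the right ends of lines $1,\ldots,r+1$ are $(\delta_{\alpha1},\ldots,\delta_{\alpha,r+1})$.
The conservation law fixes the vertical edges, the lowest one being $\theta(\alpha\ne0)$.
Thus $X_\alpha=z^{\theta(\alpha\neq0)}\sum_\gamma w^{(n-1)}_{\gamma\alpha}Y_\gamma$,
and it suffices to see that the sums $\sum_{\gamma\le r}w^{(r)}_{\gamma\alpha}Y_\gamma$,
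which equal $Y_0$ for $r=0$, obey~\eqref{eq:rec}.

At the $r$th vertex, $(a,b)$ is $(0,0)$, $(0,1)$ or $(1,0)$ according as $\alpha=0$,
$1\le\alpha\le r$ or $\alpha=r+1$.
For $\gamma<r$ its left edge is $0$, so $w^{(r)}_{\gamma\alpha}$ equals
$w^{(r-1)}_{\gamma0}$, $\kk_rw^{(r-1)}_{\gamma\alpha}$ or $\am_rw^{(r-1)}_{\gamma0}$, respectively.
For $\gamma=r$ its left edge is $1$, so $w^{(r)}_{r\alpha}$ equals $\ap_r$, $0$ or $1$,
because $w^{(r-1)}_{00}=1$. This is~\eqref{eq:rec}.
\end{proof}

\begin{example}\label{ex:X}
For $n=2$ we have $(Y_0,Y_1)=(1,z)$, and one step gives
$(X_0,X_1,X_2)=(1+z\ap,\ z\kk,\ z\am+z^2)$. For $n=3$, two steps give
\begin{align*}
X_0&=Y_0+\ap_1Y_1+\ap_2Y_2, & X_1&=z\kk_2\kk_1Y_0,\\
X_2&=z\kk_2(\am_1Y_0+Y_1), & X_3&=z\bigl(\am_2(Y_0+\ap_1Y_1)+Y_2\bigr).
\end{align*}
\end{example}

\section{Proof of the ZF algebra relation}\label{sec:zf}

\subsection{Balanced pairs}

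A polynomial in $x,y$ is \emph{symmetric} if it is invariant under $x\leftrightarrow y$.

\begin{definition}
A pair $(f,g)$ of polynomials in $x,y$ is \emph{balanced} if $f+g$ and $txf+yg$ are symmetric.
For polynomials $A,B$ in $z$, we write
\[
\pr{A}{B}=\bigl(A(x)B(y),\,B(x)A(y)\bigr).
\]
\end{definition}

The bracket is additive in each argument.
The pair $(y,x)$ is balanced, and balanced pairs are closed under addition and under left
multiplication by symmetric polynomials.

\begin{lemma}[Symmetric form of the ZF algebra]\label{le:sym}
$(X_0,X_1,\ldots)$ is a ZF sequence if and only if $X_\alpha(x)X_\alpha(y)$ is symmetric for
every $\alpha$ and $\pr{X_\alpha}{X_\beta}$ is balanced for all $\alpha<\beta$.
\end{lemma}

\begin{proof}
For $\alpha=\beta$, the RHS of~\eqref{eq:zf} vanishes, and $x-ty$ is not a zero divisor.
For $\alpha<\beta$, put $(f,g)=\pr{X_\alpha}{X_\beta}$, let a bar denote $x\leftrightarrow y$,
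and set $E=\bar f+\bar g-f-g$ and $E'=ty\bar f+x\bar g-txf-yg$. Then
\begin{align*}
xE-E'&=(x-ty)(\bar f-f)-(x-y)(g-tf),\\
E'-tyE&=(x-ty)(\bar g-g)-(x-y)(tf-g).
\end{align*}
The relations~\eqref{eq:zf} for $(\alpha,\beta)$ and $(\beta,\alpha)$ say that these two
expressions vanish. Since their sum is $(x-ty)E$, this happens if and only if $E=E'=0$.
\end{proof}

\begin{lemma}\label{le:rho}
The map $\rho(f,g)=(yg,txf)$ preserves balanced pairs.
If $u,v$ are independent of $z$, commute with the coefficients of $A$ and $B$, and satisfy
$vu=t\,uv$, then
\begin{equation}\label{eq:rho}
\pr{uB}{zvA}=uv\,\rho\pr{A}{B}.
\end{equation}
\end{lemma}

\begin{proof}
For $\rho(f,g)$, the two polynomials required to be symmetric are $txf+yg$ and $txy(f+g)$.
The LHS of~\eqref{eq:rho} is $\bigl(uv\,yB(x)A(y),\ vu\,xA(x)B(y)\bigr)$, which is the RHS.
\end{proof}

\subsection{Adding one vertex}

\begin{proposition}\label{pr:one}
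Let $Z_0,\ldots,Z_r,Y$ be polynomials in $z$ whose coefficients commute with $\ap,\am,\kk$.
Suppose that $(Z_0,zZ_1,\ldots,zZ_r)$ is a ZF sequence, that $Y(x)Y(y)$ is symmetric, and that
$\pr{Z_\alpha}{Y}$ is balanced for $0\le\alpha\le r$. Set
\[
Z'_0=Z_0+\ap Y,\qquad Z'_\alpha=\kk Z_\alpha\ \ (1\le\alpha\le r),\qquad Z'_{r+1}=\am Z_0+Y.
\]
Then $(Z'_0,zZ'_1,\ldots,zZ'_{r+1})$ is a ZF sequence.
\end{proposition}

\begin{proof}
We use Lemma~\ref{le:sym}. By hypothesis,
\[
P=Z_0(x)Z_0(y),\qquad C=Z_0(x)Y(y)+Y(x)Z_0(y),\qquad Q=Y(x)Y(y)
\]
are symmetric. Hence so is each $Z'_\alpha(x)Z'_\alpha(y)$, which equals
$P+\ap C+(\ap)^2Q$, $\kk^2Z_\alpha(x)Z_\alpha(y)$ or $(\am)^2P+\am C+Q$.
The polynomial $G=\am P+C+\ap Q$ is also symmetric, and the last two relations
in~\eqref{eq:osc} give
\begin{equation}\label{eq:G}
Z'_0(x)Z'_{r+1}(y)=G-\kk\,Y(x)Z_0(y),\qquad
Z'_{r+1}(x)Z'_0(y)=G-t\kk\,Z_0(x)Y(y).
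\end{equation}
For $\alpha,\beta\in\{1,\ldots,r\}$ we now have
\begin{align*}
\pr{zZ'_\alpha}{zZ'_\beta}&=\kk^2\pr{zZ_\alpha}{zZ_\beta}\qquad(\alpha<\beta),\\
\pr{Z'_0}{zZ'_\alpha}&=\kk\,\pr{Z_0}{zZ_\alpha}+\ap\kk\,\rho\pr{Z_\alpha}{Y},\\
\pr{zZ'_\alpha}{zZ'_{r+1}}&=xy\,\kk\,\pr{Z_\alpha}{Y}+\kk\,\am\rho\pr{Z_0}{zZ_\alpha},\\
\pr{Z'_0}{zZ'_{r+1}}&=G\cdot(y,x)-\kk\,\rho\pr{Z_0}{Y}.
\end{align*}
The second and third lines use~\eqref{eq:rho} with $(u,v)=(\ap,\kk)$ and $(u,v)=(\kk,\am)$,
and the fourth is~\eqref{eq:G}.
Every term on the right is balanced, by the hypotheses and Lemma~\ref{le:rho}.
\end{proof}

\subsection{The main theorem}

\begin{theorem}[{\cite[Sec.~5.3]{KOS}}; see also~\cite{CDW}]\label{th:zf}
For every $n\ge0$, the operators $X_0(z),\ldots,X_n(z)$ of Definition~\ref{def:X} obey the
ZF algebra relation~\eqref{eq:zfR}.
\end{theorem}

\begin{proof}
The case $n=0$ is trivial. Let $n\ge1$ and assume that $(Y_0,\ldots,Y_{n-1})$ is a ZF sequence.
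By Lemma~\ref{le:rec}, it suffices to show that
$(Z^{(r)}_0,zZ^{(r)}_1,\ldots,zZ^{(r)}_{r+1})$ is a ZF sequence for $r=0,\ldots,n-1$.
For $r=0$ this holds because $Y_0(x)Y_0(y)$ is symmetric and
$\pr{Y_0}{zY_0}=Y_0(x)Y_0(y)\cdot(y,x)$.

Let $r\ge1$. By~\eqref{eq:rec}, each $Z^{(r-1)}_\alpha$ has the form
$\sum_{\gamma<r}w_\gamma Y_\gamma$, where the $w_\gamma$ are independent of $z$ and involve only
oscillators on line $1$. They commute with the coefficients of $Y_r$, so
$\pr{Z^{(r-1)}_\alpha}{Y_r}=\sum_{\gamma<r}w_\gamma\pr{Y_\gamma}{Y_r}$ is balanced.
The $r$th oscillator occurs in neither $Z^{(r-1)}_\alpha$ nor $Y_r$.
Thus Proposition~\ref{pr:one} with $Y=Y_r$ takes us from $r-1$ to $r$.
\end{proof}

Only the relations~\eqref{eq:osc} were used, so the theorem holds for every $t$ and in every
representation of the oscillators.

For comparison, the proof in~\cite{KOS} starts from the Yang--Baxter equation for the
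symmetric tensor representations of $U_t(\widehat{sl}_{n+1})$, quoted from~\cite{KMMO}.
It then takes a limit, passes to oscillators, and removes one oscillator by a quasi-periodicity
of $R(z)$. The proof in~\cite{CDW} builds a solution of $RLL=LLR$ from the rank one solution by
inserting rows and columns and twisting with auxiliary $t$-commuting operators, and then
reduces the rank. The approach of~\cite{ANP} also rests on the Yang--Baxter equation.
The arguments of~\cite{PEM} and~\cite{CMW} avoid it at the cost of a case analysis.
The former has no spectral parameter, and the latter concerns the generating functions
rather than the operators.

\section{Multiline queues and stationary states}\label{sec:mlq}

Fix $m_0,\ldots,m_n\ge1$ with sum $L$. We consider configurations $\sigma$ in which each
$\alpha$ occurs $m_\alpha$ times, and we take $0\le t<1$ and $0\le q\le1$.

\subsection{Two rows}

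A word $\ii\in\{0,1\}^L$ is regarded as a row of $|\ii|=i_1+\cdots+i_L$ balls, and $\ee_p$ is the
row with a single ball in column $p$.
Let $|\ii|<|\jj|$. A \emph{pairing} of $\ii$ into $\jj$ treats the balls of $\ii$ from left to
right and gives each a partner among the balls of $\jj$ that are still free.
If column $p$ of $\jj$ holds a free ball, the ball of $\ii$ in column $p$ must take it, with
weight $1$. Otherwise it may take any free ball, in column $r$ say, with weight
\begin{equation}\label{eq:wt}
\wt(p,r)=\frac{(1-t)\,t^{\#\text{skipped}}\,q^{\theta(r>p)}}{1-q\,t^{\#\text{free}}}.
\end{equation}
The skipped balls are the free ones passed when moving cyclically to the left from $p$ before
reaching $r$. The weight of a pairing is the product of these weights.
Let $M(q)^{\aaa,\bb}_{\ii,\jj}$ be the total weight of the pairings for which the partners form
the row $\aaa$ and the other balls of $\jj$ form the row $\bb$.

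The oscillators act on the Fock space with basis $|d\rangle$ $(d\ge0)$ by
\[
\ap|d\rangle=|d+1\rangle,\qquad \am|d\rangle=(1-t^d)|d-1\rangle,\qquad
\kk=t^{\hh},\qquad \hh|d\rangle=d|d\rangle.
\]
All matrix elements are non-negative, so the trace, defined as the sum of the diagonal
elements, is cyclic.
A non-zero product $S^{a_1b_1}_{i_1j_1}\cdots S^{a_Lb_L}_{i_Lj_L}$ changes $d$ by
$|\ii|-|\aaa|$, so its diagonal vanishes unless $|\aaa|=|\ii|$.
In that case it contains $|\bb|=|\jj|-|\ii|\ge1$ factors $\kk$.
Its $d$th diagonal element is then at most $t^{d-L}$ for $d>L$, so its trace is finite.

\begin{proposition}[{\cite[Sec.~4.2]{KOS}}]\label{pr:MS}
For $|\ii|<|\jj|$, we have
\[
M(q)^{\aaa,\bb}_{\ii,\jj}=(1-qt^{|\jj|-|\ii|})
\tr\bigl(q^{\hh}S^{a_1b_1}_{i_1j_1}\cdots S^{a_Lb_L}_{i_Lj_L}\bigr).
\]
\end{proposition}

\begin{proof}
As in~\cite{KOS}, we carry one $\ap$ around the trace. Marking the partners by variables
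turns all the cases into one commutation relation.
Put $D_{ij}(u)=\sum_{a,b}u^aS^{ab}_{ij}$, that is,
$D_{00}=1$, $D_{10}=\ap$, $D_{01}=\kk+u\am$ and $D_{11}=u$. By~\eqref{eq:osc},
\begin{equation}\label{eq:D}
D_{ij}(u)\,\ap=t^j\,\ap D_{ij}(u)+j(1-t)u\,D_{i0}(u).
\end{equation}
Let $W(\ii,\jj)=\tr\bigl(q^\hh D_{i_1j_1}(u_1)\cdots D_{i_Lj_L}(u_L)\bigr)$.
We show by induction on $|\ii|$ that $(1-qt^{|\jj|-|\ii|})W(\ii,\jj)$ is the generating function
of the pairings, a partner in column $r$ being marked by $u_r$.
For $|\ii|=0$ this holds because $W(\ii,\jj)=\tr(q^\hh\kk^{|\jj|})=(1-qt^{|\jj|})^{-1}$.

Otherwise let $p$ be the column of the leftmost ball of $\ii$, and put $\ii'=\ii-\ee_p$.
If $j_p=1$, then $W(\ii,\jj)=u_pW(\ii',\jj-\ee_p)$.
If $j_p=0$, let $W_r$ be the trace $W(\ii',\jj)$ with an extra $\ap$ inserted after the $r$th
factor $D$ (after $q^\hh$ if $r=0$).
Then $W_p=W(\ii,\jj)$, cyclicity gives $W_0=qW_L$, and~\eqref{eq:D} gives
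\[
W_r=t^{j_r}W_{r-1}+j_r(1-t)u_r\,W(\ii',\jj-\ee_r)\qquad(1\le r\le L).
\]
Applying this for $r=p,\ldots,1,L,\ldots,p+1$ returns to $W_p$ with the factor $qt^{|\jj|}$.
Solving for $W_p$ yields
\[
W(\ii,\jj)=\sum_{r\,:\,j_r=1}\wt(p,r)\,u_r\,W(\ii',\jj-\ee_r).
\]
In both cases we have obtained the first step of the pairing rule, and $|\jj|-|\ii|$ is unchanged.
\end{proof}

\subsection{Matrix product formula}

An \emph{MLQ} starts from $n$ rows of uncolored balls, Row $s$ having $m_s+\cdots+m_n$ balls.
For $c=n,\ldots,1$ in turn, the balls of Row $c$ that are still uncolored receive the color $c$,
and steps $(c,c-1),\ldots,(c,1)$ are performed.
In step $(c,s)$, the balls of color $c$ in Row $s+1$ are paired into the uncolored balls of
Row $s$, with $q$ replaced by $q^{c-s}$ in~\eqref{eq:wt}, and their partners receive the color $c$.
The weight of the MLQ is the product of the weights of these pairings.
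Let $\mathbb{P}_q(\sigma)$ be the total weight of the MLQs whose Row $1$ reads $\sigma$,
an empty site being read as $0$.

\begin{theorem}[{\cite[Secs.~4.3 and~4.4]{KOS}}]\label{th:mp}
Let $\hh_{c,s}$ be the operator $\hh$ at the vertex $(c,s)$, and put
$K=\prod_{s<c}q^{(c-s)\hh_{c,s}}$. Then
\[
\mathbb{P}_q(\sigma)=\prod_{1\le s<c\le n}\bigl(1-q^{c-s}t^{m_s+\cdots+m_{c-1}}\bigr)\,
\tr\bigl(KX_{\sigma_1}(1)\cdots X_{\sigma_L}(1)\bigr).
\]
\end{theorem}

\begin{proof}
Expand the $L$ CTMs. Each edge now carries a word in $\{0,1\}^L$, and the right end of line $c$
records the positions of $c$ in $\sigma$.
A term with non-zero diagonal has $|\ii|=|\aaa|$ and $\jj=\aaa+\bb$ at every vertex.
Hence $|\ii|=m_c$ and $|\jj|=m_s+\cdots+m_c$ at the vertex $(c,s)$, and the bottom end of line
$s$ is a possible Row $s$.
The trace of such a term factorizes over the vertices, so by Proposition~\ref{pr:MS} it
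contributes $\prod_{s<c}M(q^{c-s})^{\aaa,\bb}_{\ii,\jj}$ to the RHS.
This is the total weight of the MLQs on these rows in which each step $(c,s)$ pairs the word
$\ii$ of the vertex $(c,s)$ into its word $\jj$, with partners $\aaa$.
Indeed, the vertical part of line $s$ follows the uncolored balls of Row $s$, and its
horizontal part follows the balls of color $s$ from Row $s$ to Row $1$.
\end{proof}

The passage from the ZF algebra to stationarity is standard (see~\cite{CRV}).

\begin{corollary}[\cite{Martin,PEM}]\label{co:st}
The proportional functions $\tr\bigl(X_{\sigma_1}(1)\cdots X_{\sigma_L}(1)\bigr)$ and
$\mathbb{P}_1(\sigma)$ are finite, positive and stationary.
\end{corollary}

\begin{proof}
Proportionality and finiteness follow from Theorem~\ref{th:mp}.
For positivity, note that the MLQ whose Row $s$ is $\{p\mid\sigma_p\ge s\}$ has weight $1$.
In particular $F_\sigma=\tr\bigl(X_{\sigma_1}(z_1)\cdots X_{\sigma_L}(z_L)\bigr)$ is a
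polynomial, its coefficients being non-negative with finite sum.
Apply~\eqref{eq:zf} to the factors $p$ and $p+1$, using cyclicity if $p=L$.
Divide by $z_p-z_{p+1}$ and set $z_1=\cdots=z_L=1$. At this point we obtain
\[
(1-t)\Bigl(\frac{\partial F_\sigma}{\partial z_{p+1}}-\frac{\partial F_\sigma}{\partial z_p}\Bigr)
=t^{\theta(\sigma_p>\sigma_{p+1})}F_{\sigma^p}-t^{\theta(\sigma_p<\sigma_{p+1})}F_\sigma.
\]
The sum of the LHS over $p\in\Z_L$ is zero, which gives~\eqref{eq:stat}.
\end{proof}

The process with given $m_0,\ldots,m_n$ is irreducible, so $\mathbb{P}_1$ is its stationary
distribution up to normalization.
At $q=1$ the weights~\eqref{eq:wt} are rational in $t$, and regular and non-negative for $t\ge0$.
The assertion about $\mathbb{P}_1$ therefore extends to all $t\ge0$.

\section{Concluding remarks}\label{sec:cr}

We have derived the ZF algebra of the multispecies ASEP directly from the five vertex weights.
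Two comments concern the scope of the method.

(i) Each of the four relations~\eqref{eq:osc} is used exactly once in
Proposition~\ref{pr:one}, and nothing is used about $Y_0,\ldots,Y_{n-1}$ beyond their ZF
relations. Thus~\eqref{eq:rec} turns any ZF sequence of length $n$ into one of length $n+1$.
In~\cite{CDW,KOS} this fact is a consequence of the $RTT=TTR$ relation.
That relation is of independent interest, and we have bypassed it rather than reproved it.

(ii) At $t=0$, the tetrahedron equation gives a proof of the ZF algebra relation with no
induction on $n$~\cite{KMO}. Whether this extends to general $t$ is asked
in~\cite[Sec.~6]{KOS}. Our proof is inductive and does not answer that question.

\begin{thebibliography}{KMMO16}

\bibitem[ANP23]{ANP}
A.~Aggarwal, M.~Nicoletti and L.~Petrov,
\emph{Colored interacting particle systems on the ring: stationary measures from
Yang--Baxter equation}, arXiv:2309.11865.

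\bibitem[AK26]{AK}
A.~Ayyer and A.~Kuniba,
\emph{Multispecies inhomogeneous $t$-PushTASEP with general capacity}, arXiv:2602.17179.

\bibitem[BN22]{BN}
D.~Bump and S.~Naprienko,
\emph{Colored bosonic models and matrix coefficients}, arXiv:2211.15850.

\bibitem[CdGW15]{CDW}
L.~Cantini, J.~de Gier and M.~Wheeler,
\emph{Matrix product formula for Macdonald polynomials},
J. Phys. A \textbf{48} (2015), 384001.

\bibitem[CMW22]{CMW}
S.~Corteel, O.~Mandelshtam and L.~Williams,
\emph{From multiline queues to Macdonald polynomials via the exclusion process},
Amer. J. Math. \textbf{144} (2022), 395--436.

\bibitem[CRV14]{CRV}
N.~Crampe, E.~Ragoucy and M.~Vanicat,
\emph{Integrable approach to simple exclusion processes with boundaries. Review and progress},
J. Stat. Mech. (2014), P11032.

\bibitem[FM07]{FM}
P.~A. Ferrari and J.~B. Martin,
\emph{Stationary distributions of multi-type totally asymmetric exclusion processes},
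Ann. Probab. \textbf{35} (2007), 807--832.

\bibitem[KMMO16]{KMMO}
A.~Kuniba, V.~V. Mangazeev, S.~Maruyama and M.~Okado,
\emph{Stochastic $R$ matrix for $U_q(A^{(1)}_n)$},
Nuclear Phys. B \textbf{913} (2016), 248--277.

\bibitem[KMO16]{KMO}
A.~Kuniba, S.~Maruyama and M.~Okado,
\emph{Multispecies TASEP and the tetrahedron equation},
J. Phys. A \textbf{49} (2016), 114001.

\bibitem[KOS25]{KOS}
A.~Kuniba, M.~Okado and T.~Scrimshaw,
\emph{A strange five vertex model and multispecies ASEP on a ring},
Algebr. Comb. \textbf{8} (2025), 1713--1741.
Section numbers refer to arXiv:2408.12092.

\bibitem[MGP68]{MGP}
C.~T. MacDonald, J.~H. Gibbs and A.~C. Pipkin,
\emph{Kinetics of biopolymerization on nucleic acid templates},
Biopolymers \textbf{6} (1968), 1--25.

\bibitem[Mar20]{Martin}
J.~B. Martin,
\emph{Stationary distributions of the multi-type ASEP},
Electron. J. Probab. \textbf{25} (2020), Paper No.~43.

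\bibitem[PEM09]{PEM}
S.~Prolhac, M.~R. Evans and K.~Mallick,
\emph{The matrix product solution of the multispecies partially asymmetric exclusion process},
J. Phys. A \textbf{42} (2009), 165004.

\bibitem[Spi70]{Sp}
F.~Spitzer,
\emph{Interaction of Markov processes},
Adv. Math. \textbf{5} (1970), 246--290.

\end{thebibliography}

\end{document}
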